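\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\td}{t_\mathrm{d}}
\newcommand{\tf}{t_\mathrm{f}}
\newcommand{\tkz}{t_\mathrm{KZ}}
\newcommand{\dkz}{d_\mathrm{KZ}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\K}{\mathbf{K}}

\begin{document}

\title{Nonlinear space-time scaling functions for bosons ramped across a quantum phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bose condensates driven through the ferromagnetic transition of a shaken optical lattice show space-time scaling, anti-ferromagnetic correlations and regularly spaced domain walls. We derive these effects from the many-body Hamiltonian. For lattice bosons in one, two or three dimensions, in a joint limit of large filling and slow ramps, we prove that the single-shot spin image converges to a universal random field, including the nonlinear stage in which domains form. This field is one solution of a parameter-free wave equation, shifted and delayed by a complex Gaussian envelope. It determines the growth curve, the correlation function and the distribution of domain sizes. The correlations alternate in sign at every scaled time, for every band and temperature covered by the theorem. The Kibble-Zurek exponents $1/2$ and $1/4$ hold exactly for the geometric means of two times and of two lengths, whose ratios generally drift logarithmically with the ramp rate.
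\end{abstract}

\maketitle

A system driven through a continuous phase transition at a finite rate falls out of equilibrium and orders in patches. Kibble and Zurek estimated how large the patches are and when they appear \cite{Kibble,Zurek}. A stronger conjecture, the universality hypothesis, states that entire correlation functions become independent of the rate when expressed in Kibble-Zurek units \cite{Kolodrubetz,Chandran}. Scaling functions have been calculated for solvable cases, such as free fields and large-$N$ models \cite{Chandran}. For the transverse-field Ising chain, which maps to free fermions, the oscillating correlations and the statistics of domains are also known \cite{Cherng,delCampo,Dziarmaga}.

For interacting bosons the main evidence comes from experiment and simulation. Clark, Feng and Chin ramped a condensate through the ferromagnetic transition of a shaken lattice \cite{Parker,Clark}. They measured exponents $0.50(2)$ and $0.26(2)$, collapsed their data onto empirical curves, and found anti-ferromagnetic correlations, which they suggested might be common to the universality class. Damped Gross-Pitaevskii (GP) simulations reproduced the correlations \cite{Anderson}. A later experiment traced the onset to unstable Bogoliubov modes and resolved their harmonics \cite{Feng}. Linear analysis and simulations give Kibble-Zurek scaling at related transitions as well \cite{Ye,Wheeler}. Linear theory fails just when domains form, however. We know of no derivation of the scaling functions in that regime, even from the GP equation.

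Here we derive them from the full quantum dynamics. Our result is a limit theorem for the whole measured image, with all scales fixed by microscopic parameters. It replaces the empirical curves of Ref.~\cite{Clark} by exact ones, establishes the anti-ferromagnetic order for a class of Hamiltonians, and shows how the scaling symmetry must be amended. Proofs are given in the Supplementary Material.

We consider bosons on a periodic lattice of dimension $D\le3$, with sites $\rr=(x,\rr_\perp)$, unit spacing and $\hbar=k_\mathrm{B}=1$:
\begin{equation}
\label{H}
\hat H(t)=\sum_\q[\epsilon(\q,t)-\mu]\,\hat b_\q^\dagger\hat b_\q+\frac{\mu}{2n}\sum_\rr\hat b_\rr^{\dagger2}\hat b_\rr^2,\qquad \epsilon(\q,t)=\epsilon_c(\q)-vt\,\epsilon_1(q_x).
\end{equation}
Here $n$ is the filling, $\mu>0$ is the chemical potential and $v$ is the ramp rate. The functions $\epsilon_c$ and $\epsilon_1$ are any trigonometric polynomials, even in each component of $\q$, such that $\epsilon_c>0$ for $\q\neq0$, $\epsilon_1\geq0$, and
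\begin{equation}
\label{band}
\epsilon_c=\beta q_x^4+\frac{q_\perp^2}{2m}+O(q_x^6+q_x^2q_\perp^2+q_\perp^4),\qquad \epsilon_1=q_x^2+O(q_x^4),\qquad \beta,m>0.
\end{equation}
At $t=0$ the minimum of the band splits into two pseudo-spin states $\pm q^*$, with $q^{*2}\simeq vt/2\beta$. The ramp starts at $t_0=-\alpha_0/v$, with $\alpha_0>0$, from the Bogoliubov state at temperature $T\geq0$. That is, $\hat b_\rr=\sqrt n+\hat c_\rr$, the mode $\hat c_{\q=0}$ is in its vacuum, and the other modes are in the Gibbs state of the quadratic part of $\hat H(t_0)$. The state then evolves under the full $\hat H(t)$.

To image the spin, we divide the lattice into pairs of sites $(x,x+1)$ with $x$ even, and count the atoms $n_\pm$ in the right- and left-moving orbitals $(\hat b_x\mp i\hat b_{x+1})/\sqrt2$ of every pair. These numbers commute. One run of the measurement gives a spin density $j_z(\rr)=n_+-n_-$, whose mean in a condensate of quasimomentum $q_x$ is $2n\sin q_x$.

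The Kibble-Zurek units of this model are $\tkz=(\beta/2\mu)^{1/4}v^{-1/2}$ and $\dkz=(2\mu\beta^3)^{1/8}v^{-1/4}$. We define a delay time $\td$, a formation time $\tf$, a domain size $d=\pi/\kappa$ and correlation lengths $\xi,\xi_\perp$ by
\begin{equation}
\label{scales}
\td=\Big(\frac{4\Lambda}{\sqrt3}\Big)^{1/2}\tkz,\quad \tf=\frac{\td}{\Lambda},\quad \kappa^2=\frac{v\td}{4\beta},\quad \xi^2=\frac{8\Lambda}{3\kappa^2},\quad \xi_\perp^2=\frac{\Lambda}{2m\beta\kappa^4}.
\end{equation}
The number $e^\Lambda$ is the gain that makes the initial fluctuations macroscopic. Precisely, $\Lambda$ is the largest root of
\begin{equation}
\label{gain}
e^\Lambda=\frac{(2\pi)^{D/2}\,n\,\xi\,\xi_\perp^{D-1}}{2\mu\tf\,C_B}\tanh\frac{\kappa\sqrt{2\mu\alpha_0}}{2T},\qquad C_B=\sum_{\mathbf j\in\mathbb Z^D}e^{-B^2\mathbf j^2/2}.
\end{equation}
The sample spans an arbitrary fixed number $B$ of correlation lengths: its sides satisfy $\ell_x/\xi\to B$ and $\ell_\perp/\xi_\perp\to B$. We take $\ell_x$ even and within one lattice spacing of a multiple of $2d$. The number of domains along $x$ grows as $\sqrt\Lambda$.

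Two objects describe the limit. The first is a centered circular complex Gaussian field $Z(\X)$ of the slow coordinate $\X=(x/\xi,\rr_\perp/\xi_\perp)$, with covariance
\begin{equation}
\label{cov}
\langle Z(\X)Z^*(0)\rangle=g(\X)=\frac1{C_B}\sum_{\mathbf j\in\mathbb Z^D}e^{-(\X+B\mathbf j)^2/2}.
\end{equation}
For a large sample, $g\to e^{-\X^2/2}$. The second is the $2\pi$-periodic solution of the cubic Boussinesq equation \cite{Falk} that emerges from zero along its unstable direction:
\begin{equation}
\label{U}
3\,\partial_\tau^2U=\partial_\phi^2\big(2U^3-4U-\partial_\phi^2U\big),\qquad U\sim e^\tau\cos\phi\quad(\tau\to-\infty).
\end{equation}
It exists for all $\tau$ and has the form
\begin{equation}
\label{series}
U(\phi,\tau)=\sum_{l=1,3,\dots}A_l(\tau)\cos l\phi=e^\tau\cos\phi-\frac{e^{3\tau}}{16}(\cos\phi+\cos3\phi)+O(e^{5\tau}).
\end{equation}

\medskip
\noindent\textbf{Theorem.} \emph{There is a constant $c>0$ with the following property. Fix the band, $\mu$, $\alpha_0$, $T$, $B$ and any real $\tau$. Let $n\to\infty$ with $n^{-c}\le v\le(\ln n)^{-5}$, and measure $u=j_z/2n\kappa$ at time $\td+\tau\tf$. Then the image $u$ and the field $Z$ can be realized on a common probability space so that}
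\begin{equation}
\label{main}
\max_\rr\Big|\,u(\rr)-U\Big(\frac{\pi x}{d}+\arg Z(\X),\ \tau+\ln|Z(\X)|\Big)\Big|\longrightarrow0
\end{equation}
\emph{in probability. The mean square of the difference, averaged over the sample, also tends to zero.}
\medskip

Every region thus follows the same nonlinear history. The fluctuations only decide where its walls lie and when it starts. The microscopic parameters enter through Eqs.~(\ref{scales}) and (\ref{gain}) alone. The selected wavenumber is the one with the largest accumulated gain, which gives $q^*d\to\sqrt2\,\pi$ at formation.

Several ingredients of this picture have a history. The amplification of ramped Bogoliubov modes was analyzed in Refs.~\cite{Anglin,Lamacraft,Damski}, and logarithmic delays appear in Refs.~\cite{Lythe,Chesler}. Passing a Gaussian seed through a deterministic nonlinear map goes back to Suzuki and to Kawasaki, Yalabik and Gunton \cite{Suzuki,Kawasaki}. Wave packets with few degrees of freedom are known to spread along unstable manifolds \cite{Schubert}. What is new here is the limit (\ref{main}), and its proof for an interacting quantum system with a diverging number of unstable modes, at times when the condensate is macroscopically depleted.

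We first consider the growth of fluctuations. Since $\rho=|Z|^2$ is exponentially distributed, the theorem gives
\begin{equation}
\label{growth}
\langle u^2\rangle\to F(\tau)=\frac12\int_0^\infty d\rho\,e^{-\rho}\sum_lA_l^2\big(\tau+\tfrac12\ln\rho\big)=\frac{e^{2\tau}}2-\frac{e^{4\tau}}8+O(e^{6\tau}),
\end{equation}
with $F\le3$ at all times. The onset $e^{2(t-\td)/\tf}$ is the same as that of the hyperbolic tangent fitted in Ref.~\cite{Clark}. The function $F$ does not depend on the dimension, the temperature or $B$.

We next turn to the spin correlations. Uniformly in $\rr$,
\begin{align}
\label{corr}
\langle u(\rr)u(0)\rangle&=\sum_{l=1,3,\dots}\cos\frac{l\pi x}{d}\sum_{k\ge0}S_{lk}(\tau)\,g(\X)^{l+2k}+o(1),\\
\label{weights}
S_{lk}(\tau)&=\frac{k!}{2(k+l)!}\Big[\int_0^\infty d\rho\,e^{-\rho}\rho^{l/2}\,\mathrm L_k^{(l)}(\rho)\,A_l\big(\tau+\tfrac12\ln\rho\big)\Big]^2,
\end{align}
where $\mathrm L_k^{(l)}$ is a Laguerre polynomial. Along $x$ in a large sample, the first term is proportional to $e^{-x^2/2\xi^2}\cos(\pi x/d)$. This is the empirical form of Ref.~\cite{Clark}, which therefore becomes exact at early scaled times or large scaled distances. At early times the first correction to it is $e^{6\tau}g^3[\cos(\pi x/d)+3\cos(3\pi x/d)]/256$.

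The anti-ferromagnetic order survives the nonlinear stage. Because $U$ has zero energy, its harmonics obey
\begin{equation}
\label{AF}
A_1(\tau)>0,\qquad \sum_{l\ge3}(l^2-4)A_l^2(\tau)\le3A_1^2(\tau)\qquad\text{for all }\tau.
\end{equation}
Hence $S_{10}>0$, and the fundamental harmonic always carries at least $5/8$ of the fluctuation. All weights in Eq.~(\ref{corr}) are non-negative and all $l$ are odd. At a separation $x=jd$ the limiting correlation therefore has the strict sign $(-1)^j$, for every integer $j$ and every $\tau$. This proves the suggestion of Ref.~\cite{Clark} for the class (\ref{H})--(\ref{band}) in the limit considered.

We can also quantify the sub-Poisson spacing of the walls. We locate them as an imaging system of finite resolution would, by removing the components $|q_x|\ge2\kappa$ from a row of the image and finding the zeros. Let $L$ be the size of the domain that contains a given point. For every $\tau$, the variable
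\begin{equation}
\label{sizes}
\eta=\frac{\pi\xi}{\sigma_Bd}\Big(\frac Ld-1\Big)\quad\text{has the limiting density}\quad\frac{1}{2(1+\eta^2)^{3/2}},
\end{equation}
where $\sigma_B^2=-\partial_{X_x}^2g(0)$ tends to $1$ for a large sample. Independent walls would give a spread of order $d$, whereas here it is of order $d/\sqrt\Lambda$. Longuet-Higgins found the same law for the periods of narrow-band Gaussian sea waves \cite{LH}. Our field is not Gaussian, but it inherits the law because $A_1$ never vanishes.

Equation~(\ref{sizes}) links two quantities that were measured separately. The correlation fit of Ref.~\cite{Clark} corresponds to $\xi/d=1.01/1.04$, or $\Lambda\approx3.5$. Equation~(\ref{sizes}) then puts $68\%$ of the sizes within $0.31d$ of $d$, while the reported standard deviation is $0.31(2)d$. The comparison is only indicative: this $\Lambda$ is not large, the gas was trapped, and the limiting law has no finite variance.

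Finally, we return to the exponents. Equation~(\ref{gain}) gives
\begin{equation}
\Lambda=\ln n+\chi\ln(1/v)+O(\ln\ln n),\qquad \chi=\begin{cases}(2D-3)/4,&T=0,\\(D-2)/2,&T>0.\end{cases}
\end{equation}
The ratios $\td/\tf=\Lambda$ and $\xi^2/d^2=8\Lambda/3\pi^2$ therefore drift with the ramp rate, except in a two-dimensional gas at $T>0$. Outside that case, rescaling by a single time and a single length cannot match all four scales of two different ramps. The drift cancels in the relations
\begin{equation}
\label{products}
\td\tf=\frac4{\sqrt3}\,\tkz^2\propto v^{-1},\qquad d\,\xi=4\pi\Big(\frac2{\sqrt3}\Big)^{1/2}\dkz^2\propto v^{-1/2},\qquad \frac{\xi^2}{d^2}=\frac{8}{3\pi^2}\frac{\td}{\tf}.
\end{equation}
The two temporal exponents of Ref.~\cite{Clark} add to $1.00(6)$ and the two spatial ones to $0.52(5)$, with errors combined in quadrature. The last relation has no adjustable parameter and offers a further test.

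In summary, we have proved a space-time scaling limit for interacting bosons crossing a quantum critical point, and obtained its growth curve, correlations and domain statistics. The theorem concerns a closed, uniform, single-band gas at large filling, a bounded number of formation times from $\td$. The constant $c$ is small and has not been optimized. Late-time coarsening, traps and the limit $v\to0$ at fixed filling are not covered.

\section{Supplementary Material}

\noindent\textbf{Setup.} Let $t_*=\td+\tau_*\tf$ be the time of the measurement and $V$ the number of sites. We write
\[
t_1=\frac{\td}2,\quad s=\frac t\td,\quad\tau=\frac{t-\td}{\tf},\quad\Omega=\epsilon+2\mu,\quad M(t)=e^{\Lambda(s^2-1)/2}=e^{\tau+\tau^2/2\Lambda},\quad\langle\q\rangle=1+\frac{|q_x|}\kappa+\frac{|q_\perp|}{\kappa^2}.
\]
Fields are expanded as $f=\sum_\q f_\q e^{i\q\cdot\rr}$. The relation $f\lesssim f'$ means $f\le Cf'$ with $C$ independent of $n$ and $v$, and $\asymp$ means that it holds both ways. The weaker relation $f\preceq f'$ means $f\lesssim v^{-C'}f'$ with a numerical exponent $C'$. For small $c$, Eqs.~(\ref{scales}) and (\ref{gain}) imply
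\[
e^\Lambda\preceq n\preceq e^\Lambda,\qquad\Lambda\asymp\ln n,\qquad\kappa^4\asymp v\Lambda,\qquad\kappa\Lambda\lesssim1,\qquad\tf^{-1}=\sqrt{6\mu\beta}\,\kappa^2 .
\]
The quantities $V$, $1/\kappa$ and $t_*-t_0$ are all $\preceq1$. The choice among our norms of a lattice field is therefore immaterial in $\preceq$ estimates, and there we write $|f|$. We call a quantity \emph{negligible} if it is $\preceq n^{-c'}$ for a numerical $c'>0$. The constant $c$ is chosen last, so that the finitely many negligible quantities below are smaller than the fixed powers of $v$ that we need.

We replace $\kappa$ by the nearest allowed wavenumber, a relative change of $O(\kappa/\sqrt\Lambda)$, and replace $\xi,\xi_\perp$ by $\ell_x/B,\ell_\perp/B$. These changes are absorbed in the error terms.

The classical equation for $\psi=b/\sqrt n$ is $i\dot\psi=\epsilon\psi+\mu(|\psi|^2-1)\psi$, where $\epsilon$ acts as a Fourier multiplier. With $\psi=e^w$ and $w=a+i\theta$, it reads
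\begin{equation}
\label{GP}
i\dot w=e^{-w}\epsilon\,e^w+\mu(e^{2a}-1)\equiv\epsilon w+2\mu a+\mathcal N(w).
\end{equation}
We first solve its linear part, then the full equation, and then show that the quantum measurement follows the classical solution.

\subsection{Analysis of the Linear Stage}

\noindent\textbf{Bound on all modes.} The linear equations are $\dot a_\q=\epsilon\theta_\q$ and $\dot\theta_\q=-\Omega a_\q$. Let $w_\mathrm{lin}$ solve them with data drawn from the initial Wigner function. For $\q\ne0$ the data are uncorrelated Gaussians with
\begin{equation}
\label{wigner}
\sqrt{\epsilon/\Omega}\,\langle|\theta_\q|^2\rangle=\sqrt{\Omega/\epsilon}\,\langle|a_\q|^2\rangle=\frac{\coth(\sqrt{\epsilon\Omega}/2T)}{4nV}\qquad(t=t_0).
\end{equation}
Both variances equal $1/4nV$ at $\q=0$. For any weight $\lambda(t)>0$, differentiating $E=\Omega|a_\q|^2+\lambda^2|\theta_\q|^2$ gives
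\begin{equation}
\label{lyap}
\frac{|\dot E|}{E}\le\frac{\sqrt\Omega}{\lambda}\,|\lambda^2-\epsilon|+\frac{|\dot\Omega|}\Omega+\frac{2|\dot\lambda|}\lambda .
\end{equation}
Take $\lambda^2=\max(|\epsilon|,v^2)$. The first term is zero for $\epsilon\ge v^2$, is $O(v)$ for $|\epsilon|<v^2$, and equals $2\sqrt{\Omega|\epsilon|}$ otherwise. The ramp lasts a time $O(1/v)$. The other terms integrate to $O(\ln(1/v))$, because $\epsilon$ is monotone in time. Each mode is thus amplified by a factor $\preceq e^\Gamma$, where $\Gamma=\int_{t_0}^t\sqrt{\Omega\,(-\epsilon)_+}\,dt'$.

Put $k=q_x/\kappa$ and $k_\perp^2=q_\perp^2/2m\beta\kappa^4$. Since $\epsilon$ is linear in time, Eq.~(\ref{band}) gives, uniformly for $0\le t\le t_*$,
\begin{equation}
\label{Gamma}
2\Gamma=\Lambda\,\frac{(4sk^2-k^4-k_\perp^2)_+^{3/2}}{3^{3/2}k^2}+o(1)\le\Lambda s^2+o(1).
\end{equation}
The maximum is attained only at $k^2=s$, $k_\perp=0$, and it is non-degenerate. For $\q=(\kappa+K_x/\xi,\K_\perp/\xi_\perp)$, with $\K\in(2\pi/B)\mathbb Z^D$ and $\tau$ fixed, expansion about the maximum gives
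\begin{equation}
\label{expand}
2\Gamma=\Lambda+2\tau-\K^2/2+o(1).
\end{equation}

\noindent\textbf{The dominant band.} Consider the modes with $|k-1|+|k_\perp|\le\delta$, and their conjugates, for a small fixed $\delta$. In terms of $\sigma=-2\mu\epsilon-\epsilon^2/2$ they obey
\[
\frac{d^2\theta_\q}{d\sigma^2}=-\frac{f(\sigma)}{(v\epsilon_1)^2}\,\theta_\q,\qquad f=\frac\epsilon\Omega .
\]
Here $f$ is a fixed smooth function with one simple zero, and $1/v\epsilon_1\to\infty$. By Olver's turning-point theorem \cite{Olver}, such an equation has two real solutions that are given, with their derivatives, by the Airy approximations. The errors vanish uniformly relative to the Airy envelopes. The Airy argument diverges both at $t_0$ and for $t\ge t_1$. The two solutions are therefore $f^{-1/4}\cos\varphi$ and $f^{-1/4}\sin\varphi$ at $t_0$, with $\varphi$ the WKB phase, and they become $|f|^{-1/4}e^\Gamma$ and $\frac12|f|^{-1/4}e^{-\Gamma}$ for $t\geq t_1$.

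The coefficient of the growing solution is a complex Gaussian, whose variance is the right side of Eq.~(\ref{wigner}) times $1+o(1)$. We write it as its standard deviation times $-i\zeta_\K$. The $\zeta_\K$ are independent standard complex Gaussians, taken the same for all $n$. Let $w_\mathrm{b}$ be the sum of these growing parts. For fixed $\K$ and $\tau$ we have $|f|^{-1/2}\sim2\mu\tf$. By Eqs.~(\ref{gain}) and (\ref{expand}), the variance of $\theta_\q$ tends to $e^{2\tau}g_\K/4$, where
\[
g_\K=(2\pi)^{D/2}B^{-D}C_B^{-1}e^{-\K^2/2}.
\]
Mode by mode, both $\theta_\mathrm{b}$ and $\partial_\tau\theta_\mathrm{b}$ thus tend to
\begin{equation}
\label{free}
e^\tau\,\mathrm{Im}\big[Z(\X)e^{i\kappa x}\big],\qquad Z=\sum_\K\sqrt{g_\K}\,\zeta_\K e^{i\K\cdot\X}.
\end{equation}
Poisson summation shows that $Z$ has the covariance (\ref{cov}).

At the center of the band, $d\Gamma/d\tau\simeq\sqrt{(4s-1)/3}\ge s$ for $1/2\le s\le1$. Its average over $[s,1]$ is thus at least $3/4-o(1)$. We fix $\delta$ so that this average exceeds $0.7$ throughout the band. Then the Fourier coefficients of $\theta_\mathrm b$ and $\partial_\tau\theta_\mathrm b$ are
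\begin{equation}
\label{dom}
\lesssim e^{0.7\tau-c_0\K^2}|\zeta_\K|\qquad(t_1\le t\le t_*)
\end{equation}
for some $c_0>0$.

In the classical analysis we work on the event that $|\zeta_\K|\le C_0(1+|\K|)$ for all $\K$, and that every other Gaussian coordinate lies within $1/v$ standard deviations. Its probability tends to one as $n\to\infty$ and then $C_0\to\infty$. Outside the band, Eq.~(\ref{Gamma}) gives $\Gamma\le(\frac12-c_1)\Lambda$ for a numerical $c_1>0$. The rest of the linear solution, $w_\mathrm r=w_\mathrm{lin}-w_\mathrm b$, therefore satisfies
\begin{equation}
\label{rest}
|w_\mathrm r|\preceq\min(M,e^{-c_1\Lambda})\le M^{2/3}e^{-c_1\Lambda/3}\qquad(t_1\le t\le t_*).
\end{equation}

\subsection{Analysis of the Nonlinear Stage}

\noindent\textbf{The universal profile.} With $U=\Theta_\phi$, Eq.~(\ref{U}) follows from
\begin{equation}
\label{Theta}
\Theta_{\tau\tau}=-\tfrac13(\Theta_{\phi\phi\phi\phi}+4\Theta_{\phi\phi})+2\Theta_\phi^2\Theta_{\phi\phi}.
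\end{equation}
We use functions with odd harmonics only, and the norm $\sum_l|l|^N(l^2|\Theta_l|+|\partial_\tau\Theta_l|)$ for any $N\ge0$. The modes $l=\pm1$ have growth rates $\pm1$, and the others oscillate with frequency $\asymp l^2$. The linear propagator is thus $\lesssim e^{\tau-\tau'}$ for $\tau\ge\tau'$, and the cubic term is a bounded trilinear map.

Consider the Duhamel equation from $\tau=-\infty$ with free term $e^\tau\mathrm{Im}(ze^{i\phi})$. As long as $|z|e^\tau$ is small, it is a contraction in the supremum norm with weight $e^{-\tau}$. Its solution is a convergent power series in $ze^\tau$ and $z^*e^\tau$. For $z=1$ it is odd in $\phi$ and defines $U$. For general $z$, uniqueness shows that it gives $U(\phi+\arg z,\tau+\ln|z|)$.

The coefficient of $e^{j\tau}\cos l\phi$ in $U$ obeys $(3j^2+l^4-4l^2)U_{jl}=-2l^2(U^3)_{jl}$. Hence $24U_{31}=-3/2$ and $72U_{33}=-9/2$, which is Eq.~(\ref{series}).

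Let a bar denote the average over $\phi$. The energy $\overline{3\Theta_\tau^2+U_\phi^2-4U^2+U^4}$ is conserved, and it vanishes as $\tau\to-\infty$. Thus
\begin{equation}
\label{energy}
6\,\overline{\Theta_\tau^2}+2\,\overline{U^4}+\sum_{l\ge3}(l^2-4)A_l^2=3A_1^2 .
\end{equation}
Zero energy also gives $\overline{U_\phi^2}\le\overline{4U^2-U^4}\le4$, so $\sum_l|A_l|$ is bounded. The norm of the cubic term $\frac23(U^3)_\phi$ is at most a constant times $(\sum_l|A_l|)^2$ times the norm of the solution. By Gr\"onwall's inequality the solution exists for all $\tau$. It is smooth in $\phi$ and $z$, including at $z=0$.

If $A_1$ vanished at some time, Eq.~(\ref{energy}) would force $\Theta=\Theta_\tau=0$ at that time, and hence at all times. This proves Eq.~(\ref{AF}). Finally, $(\overline{U^2})^2\le\overline{U^4}\le\frac32A_1^2\le3\overline{U^2}$, so $\overline{U^2}\le3$.
\medskip

\noindent\textbf{Stability on the lattice.} A direct estimate would let perturbations grow at the microscopic rate $\mu\gg1/\tf$, which is too fast for our purpose. To do better, define $\|w\|_*=\sum_\q\langle\q\rangle^4(\kappa^{-2}|a_\q|+|\theta_\q|)$. Call a path $w(t)$ on $[t_1,t_*]$ \emph{$C_1$-regular} if $\sup_t\|w\|_*\le C_1$ and $\int\|w\|_*\,d\tau\le C_1$.
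\medskip

\noindent\textbf{Lemma.} \emph{Linearize Eq.~(\ref{GP}) about a $C_1$-regular path. For $t_1\le t'\le t\le t_*$, the propagators from $t'$ to $t$ and from $t$ to $t'$ have norm $\preceq[M(t)/M(t')]^{6/5}$.}
\medskip

\noindent\emph{Proof.} Let $\epsilon_m=1.01(vt)^2/4\beta$, so that $\epsilon\ge-\epsilon_m$ for large $n$. Choose $\lambda^2=\max(\epsilon,\epsilon_m)$. Then $\lambda\asymp\kappa^2+q_x^2+|q_\perp|$ on the Brillouin zone, and $|\dot\lambda|/\lambda+|\dot\Omega|/\Omega\lesssim1/\td$. The function $\epsilon+\epsilon_m$ is non-negative and has bounded second derivatives, so $|\nabla_\q\epsilon|\lesssim\lambda$. Consequently $\lambda$ is uniformly Lipschitz in $\q$.

For a perturbation $h$, let $\|h\|_t^2=\|\sqrt\Omega\,\mathrm{Re}\,h\|_2^2+\|\lambda\,\mathrm{Im}\,h\|_2^2$. When $w=0$, Eq.~(\ref{lyap}) bounds the logarithmic derivative of $\|h\|_t$, mode by mode, by
\begin{equation}
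\label{rate}
\sqrt{(2\mu+\epsilon_m)\epsilon_m}+O(1/\td)\le\frac65\frac{\dot M}{M}+O(1/\td).
\end{equation}
Here we used $\dot M/M=s/\tf$ and $2\sqrt{1.01/3}<6/5$.

For $w\ne0$ the linearized equation is
\[
i\dot h=e^{-w}\epsilon(e^wh)-h\,e^{-w}\epsilon\,e^w+2\mu e^{2a}\,\mathrm{Re}\,h .
\]
Extend $a$ and $\theta$ to real trigonometric polynomials, and expand $e^w$ in plane waves of momentum $\q'$. Acting on the component $h_\q$, the first two terms produce the factor $\epsilon(\q+\q')-\epsilon(\q')$. Taylor's formula gives
\[
\epsilon(\q+\q')-\epsilon(\q')=\epsilon(\q)+q_x'\,\epsilon'(\q)+O\big(\kappa^2\lambda(\q)\langle\q'\rangle^4\big),\qquad\epsilon'=\partial_{q_x}\epsilon .
\]
This uses $|\nabla_\q\epsilon|\lesssim\lambda$, $|\epsilon(\q')|\lesssim\kappa^4\langle\q'\rangle^4$ and $|\nabla_\q\epsilon'|\lesssim\kappa^2+q_x^2+|q_\perp|$. The weight $\langle\q\rangle^4$ is submultiplicative, and $|a|+|\partial_xa|\lesssim\kappa^2\|w\|_*$ pointwise. Therefore
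\[
i\dot h=\epsilon h+2\mu\,\mathrm{Re}\,h+\theta_x\,\epsilon'h+\mathcal Rh,\qquad\|\mathcal Rh\|_t\lesssim\|\mathcal Rh\|_2\lesssim\kappa^2\|w\|_*\|h\|_t .
\]

It remains to treat the Doppler term $\theta_x\epsilon'h$. The operator $J=-i\epsilon'$ is real and antisymmetric, so it acts separately on $f=\mathrm{Re}\,h$ and $f=\mathrm{Im}\,h$. With the corresponding weight $\varpi=\sqrt\Omega$ or $\lambda$, its contribution to $d\|h\|_t^2/dt$ is
\[
2\big(\varpi f,\varpi\theta_xJf\big)=\big(\varpi f,[\theta_x,J]\varpi f\big)+2\big(\varpi f,[\varpi,\theta_x]Jf\big).
\]
The commutator of $\theta_x$ with a Lipschitz multiplier has norm $\lesssim\sum_\q|\q||q_x||\theta_\q|\lesssim\kappa^2\|w\|_*$. Moreover $\|Jf\|_2\lesssim\|\varpi f\|_2$. Altogether $w$ adds $O(\|w\|_*/\tf)$ to the rate (\ref{rate}), and this has a bounded time integral. $\square$
\medskip

\noindent\textbf{Separating the two scales.} We treat $\phi=\kappa x$ and $\X$ as independent periodic variables. The mode $e^{il\phi+i\K\cdot\X}$ is assigned the momentum $\q=(l\kappa+K_x/\xi,\K_\perp/\xi_\perp)$, and $\epsilon$ and the spatial derivatives act through this momentum. Every term of Eq.~(\ref{GP}) then commutes with restriction to the lattice. For $W=a+i\theta$ and a large fixed $N$, set
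\[
|f|_N=\sum_{l,\K}(1+|l|+|\K|)^N|f_{l\K}|,\qquad\|W\|=\kappa^{-2}\Big(|a|_N+\big|(\kappa^2+q_x^2+|q_\perp|)\theta\big|_N\Big).
\]
The first norm satisfies $|ff'|_N\le|f|_N|f'|_N$. Let $\Pi$ project onto $|l|+|\K|/\sqrt\Lambda\le R$, where $R=\kappa^{-1/6}$. Let $W$ solve Eq.~(\ref{GP}) with $\mathcal N$ replaced by $\Pi\mathcal N$. Its initial value is $w_\mathrm b(t_1)$, placed in the modes $l=\pm1$.

The band differs from $-vtq_x^2+\beta q_x^4+q_\perp^2/2m$ by $O(\kappa^6\langle\q\rangle^6)$, and $W^j$ contains only momenta with $\langle\q\rangle\lesssim jR$. Summing the exponential series shows that, for bounded $\|W\|$, this difference contributes $O(\kappa^6R^6\|W\|^2)$ to $|\mathcal N|_N$. The other terms of $\mathcal N$ are
\[
vtW_x^2-\frac{(\nabla_\perp W)^2}{2m}+\beta\big(4W_xW_{xxx}+3W_{xx}^2+6W_x^2W_{xx}+W_x^4\big)+\mu(e^{2a}-1-2a).
\]
Every factor of $a$ costs $\kappa^2$. In the norm $|\cdot|_N$ we therefore have
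\[
\mathrm{Im}\,\mathcal N=-6\beta\theta_x^2\theta_{xx}+O(\kappa^5\|W\|^2),\qquad\mathrm{Re}\,\mathcal N=O(\kappa^4R^4\|W\|^2).
\]
With $p=-2\mu\tf a$, the equations for $W$ become
\begin{equation}
\label{scaled}
\partial_\tau\theta=\frac\Omega{2\mu}\,p,\qquad\partial_\tau p=-\frac{\epsilon}{3\beta\kappa^4}\,\theta+\frac2{\kappa^4}\,\Pi\big(\theta_x^2\theta_{xx}\big),
\end{equation}
up to a term whose norm $\|\cdot\|$ is $O(\kappa^2R^6\|W\|^2)=O(\kappa\|W\|^2)$.

The cubic term is a uniformly bounded trilinear map in this norm. By Eq.~(\ref{rate}), the linear propagator is $\lesssim e^{6(\tau-\tau')/5}$. On each fixed mode it converges, locally uniformly in time, to the propagator of Eq.~(\ref{Theta}), because $-\epsilon/3\beta\kappa^4\to(4l^2-l^4)/3$.

Let $W_\infty$ have $\theta=\Theta(\phi+\arg Z,\tau+\ln|Z|)$ and $p=\partial_\tau\theta$. These functions are smooth in $(\phi,\X)$, and all their norms $|\cdot|_{N'}$ are $O(e^\tau)$. Insert $\Pi W_\infty$ into the Duhamel form of Eq.~(\ref{scaled}). By Eqs.~(\ref{free}) and (\ref{dom}) and dominated convergence, the defect is $o(1)\,e^{2\tau/3}$, uniformly in $\tau$. As long as $\Delta=e^{-2\tau/3}\|W-\Pi W_\infty\|$ stays below $1$, subtracting the two equations gives
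\[
\Delta(\tau)\le o(1)+C\int_{-\Lambda/2}^\tau e^{4\tau'/5}\Delta(\tau')\,d\tau' .
\]
The $O(\kappa\|W\|^2)$ term is part of the $o(1)$. It contributes $O(\kappa)$, since $4/3>6/5$. Gr\"onwall's inequality now gives $\Delta\to0$ uniformly up to $\tau_*$.

The function $-W(\phi+\pi,\X)$ has the same initial value as $W$. It solves Eq.~(\ref{scaled}) up to a term of the same size, so the same argument bounds their difference by $O(\kappa)$. We have shown that
\begin{equation}
\label{Wlimit}
\|W\|\lesssim e^{2\tau/3}\le M^{2/3},\qquad\|W-W_\infty\|\to0,\qquad\|\text{even-}l\text{ part of }W\|\lesssim\kappa .
\end{equation}

\noindent\textbf{Returning to the lattice.} We combine an accurate approximate solution with a non-sharp growth bound, as in Grenier's method \cite{Grenier}. The path $w_\mathrm{app}=W|_\mathrm{lattice}+w_\mathrm r$ is regular, by Eqs.~(\ref{rest}) and (\ref{Wlimit}), and it equals $w_\mathrm{lin}$ at $t_1$. Its residual in Eq.~(\ref{GP}) is
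\[
\big|(1-\Pi)\mathcal N(W)+\mathcal N(W+w_\mathrm r)-\mathcal N(W)\big|\preceq\big(R^{-N}+e^{-c_1\Lambda/3}\big)M^{4/3}.
\]
The exponent hidden in $\preceq$ does not depend on $N$.

Let $\psi=e^w$ be the exact GP solution with
\begin{equation}
\label{data}
\psi(t_1)=1+w_\mathrm{lin}(t_1)+(\text{independent complex Gaussian noise of variance }1/2n\text{ per site}).
\end{equation}
Put $h=w-w_\mathrm{app}$. Since $M(t_1)=e^{-3\Lambda/8}$, we have $|h(t_1)|\preceq M(t_1)^2+n^{-1/2}\preceq n^{-1/20}M(t_1)^{6/5}$. The Lemma and Duhamel's formula give
\[
M^{-6/5}|h(t)|\preceq n^{-1/20}+\kappa^{N/6}+e^{-c_1\Lambda/3}+\sup_{t'\le t}\big(M^{-6/5}|h(t')|\big)^2 .
\]
Choose $N$ large and then $c$ small. By continuity in $t$, it follows that $\|h\|_*+\|w_\mathrm r\|_*\le\kappa^3$ up to $t_*$. In particular $w$ is $C_1$-regular, with $C_1$ depending on $C_0$ but not on $n$.

The classical spin density is
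\[
u_\psi=\kappa^{-1}\mathrm{Im}(\psi_x^*\psi_{x+1})=\kappa^{-1}e^{a(x)+a(x+1)}\sin[\theta(x+1)-\theta(x)].
\]
Expanding, we find
\begin{equation}
\label{uclass}
u_\psi=\kappa^{-1}\partial_x\,\mathrm{Im}\,W+O(\kappa),
\end{equation}
where the error is measured by the sum of the moduli of its Fourier coefficients. By Eq.~(\ref{Wlimit}), the first term tends to $U(\phi+\arg Z,\tau+\ln|Z|)$ in $|\cdot|_N$. This is Eq.~(\ref{main}) for the classical field.

\subsection{Quantum Corrections and Atom Counting}

\noindent\textbf{Evolution up to $t_1$.} In terms of $\hat c$, the Hamiltonian is a constant plus its Bogoliubov part plus
\[
\hat H'=\sum_\rr\Big[\frac\mu{\sqrt n}\big(\hat c_\rr^{\dagger2}\hat c_\rr+\hat c_\rr^\dagger\hat c_\rr^2\big)+\frac\mu{2n}\hat c_\rr^{\dagger2}\hat c_\rr^2\Big].
\]
Let $\Psi_\mathrm B(t)$ be the initial state, purified if $T>0$, evolved with the Bogoliubov part. It is Gaussian. By Eq.~(\ref{Gamma}), $\langle\hat c_\rr^\dagger\hat c_\rr\rangle\preceq n^{1/4}$ for $t\le t_1$. Duhamel's formula and Wick's theorem bound its distance from the exact state by
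\[
\int_{t_0}^{t_1}\|\hat H'\Psi_\mathrm B\|\,dt\preceq n^{-1/2}n^{3/8}+n^{-1}n^{1/2}\preceq n^{-1/8}.
\]
Let $Q_t(\psi)\propto\langle\sqrt n\psi|\hat\rho(t)|\sqrt n\psi\rangle$ be the Husimi probability density of the exact state, where $|\sqrt n\psi\rangle$ is a coherent state. The Husimi density of $\Psi_\mathrm B(t_1)$ is the law of Eq.~(\ref{data}). Hence $Q_{t_1}$ differs from that law by a negligible amount in total variation.
\medskip

\noindent\textbf{Evolution from $t_1$ to $t_*$.} The Husimi density obeys the classical Liouville equation with a second-order correction (see Ref.~\cite{Trimborn} for the number-conserving version). Indeed, for a coherent state $|z\rangle$ one has $\langle z|\hat b^{\dagger2}\hat b^2\hat\rho|z\rangle=z^{*2}(z+\partial_{z^*})^2\langle z|\hat\rho|z\rangle$. Let $f_t$ be smooth, compactly supported and constant along GP trajectories. Integration by parts gives the exact identity
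\begin{equation}
\label{husimi}
\frac d{dt}\int f_tQ_t=\frac{i\mu}{2n}\sum_\rr\int\Big[\partial_{\psi_\rr}^2(\psi_\rr^2f_t)-\partial_{\psi_\rr^*}^2(\psi_\rr^{*2}f_t)\Big]Q_t .
\end{equation}

We choose $f_t$ so that it vanishes unless the Lemma applies. Record each GP trajectory at $\preceq1$ times, spaced by at most one and including $t_1$ and $t_*$. For a Borel set $\mathcal A$ of fields, let $\mathcal S$ be the set of records of the $C_1$-regular trajectories that end in $\mathcal A$. Fix a large number $P$. By mollifying in each coordinate, we obtain a function $0\le\Xi\le1$ that equals one on $\mathcal S$ and vanishes beyond a distance $v^P$ from it. Its first two derivatives are $\preceq1$. Let $f_t(\psi)$ be the value of $\Xi$ on the record of the trajectory that passes through $\psi$ at time $t$.

The GP vector field is uniformly Lipschitz on bounded fields. A trajectory with $\Xi\ne0$ therefore stays close to a $C_1$-regular one between the recorded times as well. For $P$ large enough, it is $(C_1+1)$-regular. Along it, the Lemma bounds the first derivative of the flow between any two times by $\preceq(M_>/M_<)^{6/5}$, where $M_>$ and $M_<$ are the larger and smaller values of $M$ at those times. The second derivative solves the same linear equation with a source quadratic in the first derivative, so it is $\preceq(M_>/M_<)^{12/5}$. Hence the first two derivatives of $f_t$ are $\preceq M(t_1)^{-12/5}\preceq n^{9/10}$.

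Since $Q_t$ is a probability density, the time integral of Eq.~(\ref{husimi}) is $\preceq n^{-1/10}$. Uniformly in $\mathcal A$, we obtain
\[
Q_{t_*}\{\mathrm{dist}(\psi,\mathcal A)\le v^P\}\ge\mathrm{Prob}\{\psi(t_*)\in\mathcal A\}-\mathrm{Prob}\{\psi\text{ is not }C_1\text{-regular}\}-o(1).
\]
On the right, $\psi(t)$ is the classical solution with the data (\ref{data}). The second probability vanishes as $n\to\infty$ and then $C_1\to\infty$.

We now use Strassen's theorem \cite{Strassen}. It states that if two laws satisfy $\mathsf P(\mathcal A)\le\mathsf Q\{\mathrm{dist}(\cdot,\mathcal A)\le r\}+r'$ for all closed sets $\mathcal A$, then they can be coupled so that the samples differ by more than $r$ with probability at most $r'$. A sample of $Q_{t_*}$ can therefore be coupled to lie within $v^P$ of the classical solution, with probability tending to one. It too satisfies Eq.~(\ref{uclass}).
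\medskip

\noindent\textbf{Counting the atoms.} Coherent states remain coherent in the basis of right- and left-moving orbitals. Call their amplitudes $z_\pm$. Integrating the Husimi density over all phases leaves the counting distribution multiplied by $\prod e^{-|z_\pm|^2}|z_\pm|^{2n_\pm}/n_\pm!$ and summed over the counts. We may thus couple the counts to the Husimi sample so that, given the counts, the $|z_\pm|^2$ are independent gamma variables with mean and variance $n_\pm+1$. Since $|z_+|^2-|z_-|^2=2n\kappa u_\psi$, we get
\begin{equation}
\label{count}
\Big\langle\sum_\rr(u-u_\psi)^2\Big\rangle\lesssim\frac V{n\kappa^2},
\end{equation}
which is negligible. The measured image therefore obeys Eq.~(\ref{uclass}) in probability. This proves Eq.~(\ref{main}).
\medskip

\noindent\textbf{Convergence of second moments.} The operator
\[
\hat E=\sum_\q\epsilon\,\hat b_\q^\dagger\hat b_\q+\frac\mu{2n}\sum_\rr(\hat b_\rr^\dagger\hat b_\rr-n)^2
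\]
differs from $\hat H$ by a function of the conserved atom number. Since $\epsilon_1\ge0$, its mean does not increase with time, and initially it is $\preceq1$. At $t_*$ we have $\epsilon\ge C^{-1}|e^{iq_x}-1|^4-C\kappa^4$. Let $\nabla$ be the lattice difference along $x$, and let a bar now denote the spatial average. Passing to Husimi averages changes the ordering of operators, at a negligible cost. We obtain
\[
\big\langle\overline{|\nabla^2\psi|^2}\big\rangle+\big\langle\overline{(|\psi|^2-1)^2}\big\rangle\lesssim\kappa^4 .
\]
Separating the cases $|\psi_x|^2\le2$ and $|\psi_x|^2>2$ gives
\[
\overline{u_\psi^2}\lesssim\kappa^{-2}\,\overline{|\nabla\psi|^2}+\kappa^{-2}\,\overline{(|\psi|^2-1)^2}.
\]
The mean of the last term tends to zero. The first term is at most $\big(\overline{|\psi|^2}\big)^{1/2}\big(\kappa^{-4}\overline{|\nabla^2\psi|^2}\big)^{1/2}$, so H\"older's inequality bounds its moment of order $4/3$. Together with Eq.~(\ref{count}), this shows that $\overline{u^2}$ is uniformly integrable. Since $U$ is bounded, Eq.~(\ref{main}) implies convergence in mean square. The theorem is proved. $\square$

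\subsection{Analysis of Correlations and Domain Sizes}

\noindent\textbf{Correlation function.} The state is translation invariant, so $\langle u(\rr)u(0)\rangle$ equals its average over the sample. The theorem then lets us replace $u$ by its limit,
\[
\sum_l\mathrm{Re}\big[f_l(Z)e^{il\kappa x}\big],\qquad f_l(Z)=A_l(\tau+\ln|Z|)\,e^{il\arg Z}.
\]
The law of $Z$ is invariant under a global phase. Only the terms $\frac12\mathrm{Re}\big[\langle f_l(Z(\X))f_l^*(Z(0))\rangle e^{il\kappa x}\big]$ survive the average.

Expand $f_l$ in the orthonormal functions $\sqrt{k!/(k+l)!}\,Z^l\,\mathrm L_k^{(l)}(|Z|^2)$. Up to constants these are the Wick-ordered monomials $Z^{l+k}Z^{*k}$. By Wick's theorem, different ones are uncorrelated, and each has autocorrelation $g^{l+2k}$. This gives Eqs.~(\ref{corr}) and (\ref{weights}). Setting $\rr=0$ gives Eq.~(\ref{growth}). Inserting Eq.~(\ref{series}) yields the expansion of $F$, along with $S_{11}\simeq e^{6\tau}/256$ and $S_{30}\simeq3e^{6\tau}/256$.
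\medskip

\noindent\textbf{Spacing of domain walls.} Apply the filter $|q_x|<2\kappa$ to Eq.~(\ref{uclass}) on the row $\rr_\perp=0$, and write $X=x/\xi$. After filtering, the error term and the even harmonics of $W$ are $O(\kappa)$, and so are their derivatives with respect to $\kappa x$.

The remaining function of $(\phi,X)$ changes sign under $\phi\to\phi+\pi$. It converges, with its first derivatives, to $A_1(\tau+\ln|Z|)\cos(\phi+\arg Z)$. Almost surely $Z(0)\ne0$, and $A_1>0$. By the implicit function theorem, its zeros near $X=0$ are the curves $\phi=(j+\frac12)\pi-\Phi_n(X)$, where $\Phi_n\to\arg Z$ in $C^1$. The walls near the origin are therefore simple zeros, at positions
\[
\kappa x_j+\Phi_n(x_j/\xi)=\big(j+\tfrac12\big)\pi+O(\kappa).
\]
Subtract the equations for two neighboring walls, and use $\kappa\xi\to\infty$ and $\kappa^2\xi\to0$. This gives
\[
\kappa\xi\Big(\frac Ld-1\Big)\longrightarrow-\,\mathrm{Im}\,\frac{Z'(0)}{Z(0)}\qquad\text{in probability}.
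\]
The variables $Z(0)$ and $Z'(0)/\sigma_B$ are independent standard complex Gaussians. Their ratio $z$ has the density $\pi^{-1}(1+|z|^2)^{-2}$. Integrating over $\mathrm{Re}\,z$ gives Eq.~(\ref{sizes}). $\square$

\end{document}
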